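\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\title{\boldmath On the classification of angular dependent responses to gravitational-wave signals for arbitrary time-delay interferometry combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Space-based gravitational wave (GW) detectors remove laser noise by time-delay interferometry (TDI), and each TDI combination has its own antenna pattern.
For equal arms and low frequencies, the patterns of the forty-five geometric combinations with at most sixteen links were recently sorted into seven categories.
The present study gives the classification for any number of links, any triangle and any frequency, in the usual frozen-constellation approximation.
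At the low-frequency limit, every pattern is a superposition of a rotated Michelson pattern and a single Sagnac-type pattern fixed by the triangle.
All superpositions occur among second-generation combinations, including a mixed class that distinguishes opposite azimuths at leading order.
At any nonzero frequency, by contrast, the power pattern on an arbitrarily small patch of sky determines the six TDI coefficients up to a common phase.
We also determine when a GW is invisible to all combinations at once.
Away from the detector plane, this never happens for a non-obtuse triangle below $c/(2L_{\max})$.
For equal arms, we find all such configurations below $c/L$ in closed form.
One of them lies at $f=(\sqrt7-1)c/(3L)$, or $65.8$~mHz for LISA, and it survives small inequalities of the arms.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec1}

Ground-based interferometers have made gravitational waves (GWs) a tool of astronomy~\cite{GW150914}.
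The space missions LISA~\cite{LISA}, TianQin~\cite{TianQin} and TaiJi~\cite{Taiji} will extend the observations to the millihertz band.
Their arms are unequal, so laser noise has to be removed by time-delay interferometry (TDI)~\cite{TA1999,AET1999}.
TDI combinations can be constructed algebraically~\cite{DNV2002} or geometrically, as closed chains of laser links~\cite{Vallisneri2005,Muratore2020,Wang2022}.
There are infinitely many of them, and one may choose among them after the data have been recorded.
It is therefore useful to know which antenna patterns are available.

Wang {\it et al.}~\cite{Wang2025} studied this question for the forty-five second-generation geometric combinations with at most sixteen links.
For equal arms and at the low-frequency limit, they found seven categories by enumeration, and two zenithal profiles after averaging over the azimuth.
They examined higher frequencies numerically for two examples.

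Several related results are known.
At low frequencies, an equilateral constellation acts as two right-angle interferometers~\cite{Cutler1998}, and the multipole content of its optimal channels was analyzed in Ref.~\cite{KT2005}.
Hartwig and Muratore~\cite{HM2022} reduced the combinations with up to sixteen links to first-generation generators and noted that many differ only by a filter.
More recent work has provided a two-link decomposition of the same catalogue~\cite{Luo2026}, anisotropic overlap functions for equal arms~\cite{ZL2026}, and sky-averaged sensitivities for unequal arms~\cite{Zhang2026}.
Optimal combinations were constructed in Refs.~\cite{Prince2002,Nayak2003}, and Ref.~\cite{Jiao2026} recombines channels to favor one direction while suppressing others.
Such constructions involve the matrix that maps the two polarizations to the three independent channels.
Nayak {\it et al.}~\cite{Nayak2003} state that the associated signal matrix has rank two everywhere off the detector plane.
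The zero-signal solution of Tinto and Larson~\cite{TL2004}, now developed as coronagraphic TDI~\cite{CB2026}, uses the fact that the rank is two in general.
To our knowledge, neither the full set of antenna patterns nor the set where this rank drops has been determined.

The present study addresses both questions analytically.
First, we find all low-frequency patterns for any number of links and any triangle.
For equal arms, the categories of geometric TDI are the rational points of a projective plane, of which Ref.~\cite{Wang2025} lists seven.
A generic point belongs to a mixed class that is absent from that list.
Second, we show that at any nonzero frequency, two combinations have the same pattern only if their coefficients are proportional.
Third, we prove the rank statement of Ref.~\cite{Nayak2003} for every non-obtuse triangle at $f<c/(2L_{\max})$, where $L_{\max}$ is the longest arm.
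For equal arms, we show that it fails at exactly two frequencies below $c/L$, both inside the LISA band.

The paper proceeds as follows.
Sec.~\ref{sec2} fixes the detector model, and Sec.~\ref{sec3} gives the exact response of an arbitrary combination.
The low-frequency classification is derived in Sec.~\ref{sec4} and the finite-frequency one in Sec.~\ref{sec5}.
Sec.~\ref{sec6} treats the blind directions, and Sec.~\ref{sec7} concludes.
Appendix~\ref{appA} shows that one family of blind directions persists for unequal arms.

\section{The detector model and the TDI algorithm}\label{sec2}

In this section, we introduce the data streams and reduce an arbitrary TDI combination to three coefficients.

\subsection{The constellation and the data streams}

We set $c=1$ and take all indices modulo three.
The spacecraft SC$i$ are at non-collinear points $\vec r_i$ of the $x$--$y$ plane.
The arm opposite SC$l$ is described by
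\begin{equation}\label{arms}
L_l\hat n_l=\vec r_{l+1}-\vec r_{l-1},\qquad
\hat n_l=(\cos\phi_l,\sin\phi_l,0),\qquad \sum_lL_l\hat n_l=0 .
\end{equation}
For equal arms we use the frame of Ref.~\cite{Wang2025}, where $(\phi_1,\phi_2,\phi_3)=(\pi/2,-\pi/6,7\pi/6)$.
As in Refs.~\cite{Wang2025,HM2022,Zhang2026}, the response is evaluated with the constellation frozen and with equal light times in the two directions of each arm.
A delay along arm $l$ then becomes the factor $z_l=e^{iu_l}$, where $u_l=\Omega L_l$ and $\Omega=2\pi f$.

Let $y_l^\pm$ be the measurement of the beam traveling along $\pm\hat n_l$.
In the notation of Ref.~\cite{Wang2025}, $y_l^+=\eta_{l+1}$ and $y_l^-=\eta_{(l-1)'}$.
The laser noises $p_i$ enter as
\begin{equation}\label{laser}
y_l^\pm=z_lp_{l\mp1}-p_{l\pm1}.
\end{equation}

\subsection{An arbitrary TDI combination}

A TDI combination has the form
\begin{equation}\label{tdi}
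\mathrm{TDI}=\sum_l\left(P_l^+y_l^++P_l^-y_l^-\right),
\end{equation}
where the $P_l^\pm$ are real polynomials in the delays and their inverses.
Whatever its generation, it cancels laser noise when the arms are frozen.
By Eq.~\eqref{laser}, the cancellation of $p_i$ means that the following two expressions agree:
\begin{equation}\label{q}
q_i\equiv z_{i-1}P_{i-1}^--P_{i-1}^+=P_{i+1}^--z_{i+1}P_{i+1}^+ .
\end{equation}
We exclude combinations whose coefficients vanish identically for the given armlengths.

When all $\sin u_l\neq0$, we can make the invertible change of variables
\begin{equation}\label{rho}
\rho_l^\pm=\frac{y_l^\pm+z_ly_l^\mp}{z_l^2-1},\qquad y_l^\pm=z_l\rho_l^\mp-\rho_l^\pm .
\end{equation}
The laser noise in $\rho_l^\pm$ is just $p_{l\pm1}$.
Substituting Eq.~\eqref{rho} into Eq.~\eqref{tdi} and using Eq.~\eqref{q}, one finds
\begin{equation}\label{normal}
\mathrm{TDI}=\sum_iq_iM_i,\qquad M_i=\rho_{i-1}^+-\rho_{i+1}^- .
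\end{equation}
Here $M_i$ is the first-generation Michelson combination at SC$i$, divided by $(z_{i-1}^2-1)(z_{i+1}^2-1)$.
It is well known that three channels suffice at a generic frequency~\cite{DNV2002,Prince2002}.
This normalization is convenient because the $q_i$ are polynomials that can be read off from Eq.~\eqref{q}.

\section{Angular dependent response function for an arbitrary TDI combination}\label{sec3}

Consider a source at zenithal angle $\theta$ and azimuthal angle $\phi$.
Its wave propagates along $\hat k=-(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$.
We write
\begin{equation}
e_i=e^{i\Omega\hat k\cdot\vec r_i},\qquad
\mu_l=\hat k\cdot\hat n_l=-\sin\theta\cos(\phi-\phi_l).
\end{equation}
The direction functions of the polarizations $A=+,\times$ are
\begin{equation}\label{xi}
\begin{aligned}
\xi_{l;+}&=(\hat\theta\cdot\hat n_l)^2-(\hat\phi\cdot\hat n_l)^2
=\tfrac12(1+\cos^2\theta)\cos2(\phi-\phi_l)-\tfrac12\sin^2\theta,\\
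\xi_{l;\times}&=2(\hat\theta\cdot\hat n_l)(\hat\phi\cdot\hat n_l)=-\cos\theta\sin2(\phi-\phi_l).
\end{aligned}
\end{equation}
Let $\psi_l$ be the position angle of the projection of $\hat n_l$ on the $(\hat\theta,\hat\phi)$ plane.
Then
\begin{equation}\label{chi}
\chi_{l;A}\equiv\frac{\xi_{l;A}}{2(1-\mu_l^2)},\qquad
\chi_{l;+}=\tfrac12\cos2\psi_l,\qquad \chi_{l;\times}=\tfrac12\sin2\psi_l ,
\end{equation}
and the standard one-way Doppler response per unit strain~\cite{EW1975,AET1999} reads
\begin{equation}\label{oneway}
y_{l;A}^\pm=(1\pm\mu_l)\,\chi_{l;A}\,(z_le_{l\mp1}-e_{l\pm1}).
\end{equation}
At $|\mu_l|=1$ this vanishes for any choice of $\psi_l$.

We insert Eq.~\eqref{oneway} into Eq.~\eqref{rho} and use $e_{l+1}=e^{iu_l\mu_l}e_{l-1}$.
This gives $\rho^+_{l;A}=\chi_{l;A}e_{l+1}G_l$ and $\rho^-_{l;A}=\chi_{l;A}e_{l-1}G_l^*$, where $G_l=G(u_l,\mu_l)$ and
\begin{align}
G(u,\mu)&=1-\mu\frac{\sin u\mu}{\sin u}-i\mu\frac{\cos u\mu-\cos u}{\sin u}\label{G1}\\
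&=1-\mu+2\mu\,\frac{\sin[u(1-\mu)/2]}{\sin u}\,e^{-iu(1+\mu)/2}.\label{G2}
\end{align}
The exact response function is therefore
\begin{equation}\label{F}
F_A=\sum_iq_iM_{i;A},\qquad
M_{i;A}=e_i\left(\chi_{i-1;A}G_{i-1}-\chi_{i+1;A}G_{i+1}^*\right).
\end{equation}

We also need the sum $N=M_1+M_2+M_3=-\sum_l(y_l^+-y_l^-)/(1+z_l)$.
From Eq.~\eqref{oneway},
\begin{equation}\label{ydiff}
y^+_{l;A}-y^-_{l;A}=\chi_{l;A}\left[(1+z_l)(e_{l-1}-e_{l+1})+\mu_l(z_l-1)(e_{l-1}+e_{l+1})\right],
\end{equation}
so that
\begin{equation}\label{N}
N_A=2i\sum_l\chi_{l;A}\,e^{i\Omega\hat k\cdot(\vec r_{l+1}+\vec r_{l-1})/2}
\left[\sin\frac{u_l\mu_l}{2}-\mu_l\tan\frac{u_l}{2}\cos\frac{u_l\mu_l}{2}\right].
\end{equation}

\section{Classification of the response functions at the low-frequency limit}\label{sec4}

In this section, we obtain the leading term of $F_A$ as $\Omega\to0$ for a fixed triangle.
We then show which leading terms occur and discuss specific combinations.

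\subsection{The general form of the leading term}\label{sec4.1}

Eq.~\eqref{G1} gives $G_l=1-\mu_l^2+O(\Omega)$.
The bracket in Eq.~\eqref{N} equals $-u_l^3\mu_l(1-\mu_l^2)/24+O(\Omega^5)$.
Since $|\chi_{l;A}|\le1/2$, we have, uniformly over the sky,
\begin{equation}\label{MNlow}
M_{i;A}=\tfrac12(\xi_{i-1;A}-\xi_{i+1;A})+O(\Omega),\qquad
N_A=\frac{(i\Omega)^3}{24}\sum_lL_l^3\mu_l\xi_{l;A}+O(\Omega^4).
\end{equation}
We separate the $q_i$ into their mean and their differences,
\begin{equation}\label{b}
\bar q=\tfrac13(q_1+q_2+q_3),\qquad b_l=q_{l+1}-q_{l-1}=(z_l-1)(P_l^++P_l^-).
\end{equation}
Then Eq.~\eqref{F} becomes
\begin{equation}\label{split}
F_A=\bar q\,N_A+\tfrac13\sum_i(b_{i-1}-b_{i+1})M_{i;A}.
\end{equation}
The four functions $b_1,b_2,b_3$ and $(i\Omega)^3\bar q$ are power series in $i\Omega$ with real coefficients, and they do not all vanish.
Let $\nu$ be the lowest order present in any of them, and write
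\begin{equation}
b_l=2\beta_l(i\Omega)^\nu+O(\Omega^{\nu+1}),\qquad
(i\Omega)^3\bar q=24\,C\,(i\Omega)^\nu+O(\Omega^{\nu+1}).
\end{equation}
The real numbers $\beta_l$ and $C$ are not all zero, and $\sum_l\beta_l=0$.
By Eqs.~\eqref{MNlow} and~\eqref{split},
\begin{equation}\label{lead}
F_A=(i\Omega)^\nu\mathcal F_A+O(\Omega^{\nu+1}),\qquad
\mathcal F_A=\sum_l\left(\beta_l+CL_l^3\mu_l\right)\xi_{l;A}.
\end{equation}

To make the angular dependence explicit, we define $B\geq0$, $\phi_0$ and $K_n$ by
\begin{equation}\label{BK}
Be^{2i\phi_0}=\sum_l\beta_le^{2i\phi_l},\qquad K_n=\sum_lL_l^3e^{in\phi_l}\quad(n=1,3).
\end{equation}
Substituting Eq.~\eqref{xi} into Eq.~\eqref{lead} and using $\sum_l\beta_l=0$, we obtain
\begin{equation}\label{pattern}
\begin{aligned}
\mathcal F_+={}&\frac B2(1+\cos^2\theta)\cos2(\phi-\phi_0)\\
&-\frac C4\sin\theta\,\Rea\!\left[(1+\cos^2\theta)K_3e^{-3i\phi}+(3\cos^2\theta-1)K_1e^{-i\phi}\right],\\
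\mathcal F_\times={}&-B\cos\theta\sin2(\phi-\phi_0)
-\frac C2\sin\theta\cos\theta\,\Ima\!\left[K_3e^{-3i\phi}+K_1e^{-i\phi}\right].
\end{aligned}
\end{equation}

This expression cannot vanish identically.
The three points $e^{2i\phi_l}$ on the unit circle are distinct and hence not collinear, so $B=0$ only if all $\beta_l=0$.
The complex numbers $w_l=L_le^{i\phi_l}$ add up to zero, so $K_3=\sum_lw_l^3=3w_1w_2w_3\neq0$.
The terms in $B$ and $C$ contain different harmonics of $\phi$ and cannot cancel.
Thus no combination, however long, requires a higher-order pattern.
We also note that $K_1=\sum_lL_l^2w_l$ vanishes exactly for the equilateral triangle.

\result{1}{For any triangle and any TDI combination, the leading low-frequency response has the form~\eqref{pattern} with $(B,C)\ne(0,0)$.
It is of Michelson type $(C=0)$, of Sagnac type $(B=0)$, or of mixed type $(BC\neq0)$.
Two combinations have proportional leading responses if and only if they define the same point $(\beta_1:\beta_2:C)$ of the real projective plane.}

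Following Ref.~\cite{Wang2025}, we call such a proportionality class a category.

\subsection{The categories realized by second-generation and geometric TDI}\label{sec4.2}

Let $X_i$ be the second-generation Michelson combination at SC$i$.
It cancels laser noise to first order in the armlength rates~\cite{Shaddock2003,TEA2004}.
For frozen arms it reduces to
\begin{equation}
X_i=g_iM_i,\qquad g_i=(z_{i-1}^2z_{i+1}^2-1)(z_{i-1}^2-1)(z_{i+1}^2-1).
\end{equation}
Any sum of delayed copies of the $X_i$ is again of the second generation.
For real constants $\kappa$ and $\kappa_i$, consider
\begin{equation}\label{W}
W=\sum_ig_{i-1}g_{i+1}\left[\kappa+\kappa_i(z_1-1)^3\right]X_i .
\end{equation}
It has $q_i=g_1g_2g_3[\kappa+\kappa_i(z_1-1)^3]$, and hence
\begin{equation}\label{ratio}
\left(\beta_l,\;CL_1^3\right)\propto\left(12(\kappa_{l+1}-\kappa_{l-1}),\;\kappa\right).
\end{equation}
Every point of the projective plane is obtained in this way.

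We now specialize to equal arms, $z_l=z$, and to geometric TDI.
The common factor $g_{i-1}g_{i+1}$ in Eq.~\eqref{W} may then be dropped.
A geometric combination is the signed sum of the measurements along a closed chain of links, each traversed forward or backward in time~\cite{Vallisneri2005}.
Links may be repeated.
The combination is of the second generation if the time mismatch of the chain vanishes to first order in the armlength rates.
Each $X_i$ is such a chain, whatever its starting time.
In the spirit of the splicing of Ref.~\cite{Vallisneri2005}, we use two operations.
\begin{enumerate}
\item Reverse a closed chain, or run two closed chains in succession from the same spacecraft.
To first order, the mismatches change sign or add, and so do the frozen combinations.
\item Follow an open chain, run a closed chain from its end, and retrace the open chain.
The mismatch is multiplied by $1+O(\dot L)$.
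For frozen arms the two open legs cancel, and the combination is multiplied by the net delay of the open chain.
\end{enumerate}
Both operations preserve the second-generation property.
A round trip has delay $z^2$ and a circuit of the triangle has delay $z^3$.
Hence there are open chains from SC1 to any spacecraft with any net delay $z^n$, $n\in\mathbb Z$.
It follows that, for integer $\kappa$ and $\kappa_i$, $W$ is the frozen form of a second-generation geometric combination.
By Eq.~\eqref{ratio}, all rational points $(\beta_1:\beta_2:CL^3)$ occur.

Conversely, the $q_i$ of a geometric combination are Laurent polynomials in $z=e^{iu}$ with integer coefficients.
Their Taylor coefficients in $iu$ are rational, so only rational points occur.

\result{2}{For any triangle, every category of Result~1 contains a second-generation combination.
For equal arms, the categories that contain a second-generation geometric combination are exactly the rational points $(\beta_1:\beta_2:CL^3)$.
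In particular, they are infinite in number and dense in the projective plane.}

\subsection{Specific TDI combinations}\label{sec4.3}

Ref.~\cite{Wang2025} labels its categories by a three-tuple $(n_a,n_b,n_c)$, the leading part of $P_l^++P_l^-$ for $l=3,1,2$.
The patterns of its first six categories have $(\beta_3,\beta_1,\beta_2)\propto(n_a,n_b,n_c)$ and $C=0$.
Eq.~\eqref{BK} gives $\tan2\phi_0=(n_c-n_a)/(\sqrt3\,n_b)$.
These six patterns are therefore rotated copies of one another, with the angles listed in Tab.~\ref{tab1}.
The seventh category is the point $B=0$.

\begin{table}[t]
\centering
\caption{The orientation $\phi_0$, modulo $90^\circ$, of the first six categories of Ref.~\cite{Wang2025}.}\label{tab1}
\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Tuple&$(1,0,-1)$&$(-1,1,0)$&$(0,1,-1)$&$(2,-1,-1)$&$(4,-1,-3)$&$(8,-3,-5)$\\
\hline
$\phi_0$&$45^\circ$&$15^\circ$&$75^\circ$&$30^\circ$&$38.1^\circ$&$34.1^\circ$\\
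\hline
\end{tabular}
\end{table}

As an example of the mixed type, take equal arms and
\begin{equation}
W=16(X_1+X_2+X_3)+(z-1)^3X_1 .
\end{equation}
Up to normalization, $(\beta_1,\beta_2,\beta_3)=(0,-\frac12,\frac12)$ and $CL^3=\frac23$.
With $K_1=0$ and $K_3=-3iL^3$, Eq.~\eqref{pattern} gives
\begin{equation}
\begin{aligned}
\mathcal F_+&=\tfrac14(1+\cos^2\theta)\left(\sqrt3\sin2\phi+2\sin\theta\sin3\phi\right),\\
\mathcal F_\times&=\tfrac12\cos\theta\left(\sqrt3\cos2\phi+2\sin\theta\cos3\phi\right).
\end{aligned}
\end{equation}
Both components vanish at $(\theta,\phi)=(\pi/3,\pi)$, whereas at $(\pi/3,0)$ the total power equals that at the zenith.
No pattern in the seven categories behaves in this way, since their powers are invariant under $\phi\to\phi+\pi$.
The leading three-tuple of $W$ is proportional to $(1,0,-1)$, as for $X_1$, so the tuple alone does not classify longer combinations.
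The asymmetry costs sensitivity.
Relative to its coefficients, a mixed combination has an amplitude response smaller than that of $X_1$ by $O(u^2)$, as does one of Sagnac type.

As a second example, take the fully symmetric Sagnac combination $\zeta$, with $P_l^\pm=\pm z_{l\pm1}$.
Eq.~\eqref{b} gives $b_l\simeq(i\Omega)^2L_l(L_{l+1}-L_{l-1})$ and $\bar q\simeq-2$.
Unless all arms are equal, $\nu=2$ and the limiting pattern is of Michelson type.
This is the angular form of the known low-frequency leakage of null channels~\cite{AC2010,Hartwig2023,Zhang2026}.
The polynomial combination $(1+z_1)(1+z_2)(1+z_3)N$, on the other hand, is of Sagnac type for every triangle.
The idea of reweighting the Michelson channels to restore the suppression is due to Adams and Cornish~\cite{AC2010}, who treated nearly equal arms.

\subsection{The azimuthal average for the TianQin detector}\label{sec4.4}

For TianQin, $\theta$ is constant for a given source while $\phi$ advances uniformly, so the relevant quantity is the average over $\phi$.
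The harmonics in Eq.~\eqref{pattern} are orthogonal, which gives
\begin{equation}
\begin{aligned}
\langle\mathcal F_+^2\rangle&=\frac{B^2}{8}(1+\cos^2\theta)^2
+\frac{C^2}{32}\sin^2\theta\left[|K_3|^2(1+\cos^2\theta)^2+|K_1|^2(3\cos^2\theta-1)^2\right],\\
\langle\mathcal F_\times^2\rangle&=\frac{B^2}{2}\cos^2\theta
+\frac{C^2}{8}\left(|K_3|^2+|K_1|^2\right)\sin^2\theta\cos^2\theta .
\end{aligned}
\end{equation}
The two profiles of Ref.~\cite{Wang2025} are the equal-arm cases $C=0$ and $B=0$.

For equal arms, two profiles also suffice at finite frequency, by the symmetry argument familiar from the optimal channels~\cite{Prince2002}.
Each rotation or reflection of the triangle preserves the average over $\phi$ and permutes the $M_{i;A}$ up to a common phase.
The matrix $\langle M_{i;A}M_{j;A}^*\rangle$ thus has equal diagonal entries and equal off-diagonal entries.
For $\sin u\ne0$, it follows that
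\begin{equation}
\langle|F_A|^2\rangle=|\bar q|^2\,\langle|N_A|^2\rangle
+\tfrac12\sum_i|q_i-\bar q|^2\,\langle|M_{1;A}-M_{2;A}|^2\rangle .
\end{equation}

\section{Classification beyond the low-frequency limit}\label{sec5}

In this section, we fix any $\Omega>0$, allowing $\sin u_l=0$.
We show how to recover the coefficients $P_l^\pm$ from the power pattern $\mathcal R=|F_+|^2+|F_\times|^2$ on an open patch of sky.

By Eq.~\eqref{oneway}, the response is $F_A=\sum_l\chi_{l;A}(a_l^+e_{l+1}+a_l^-e_{l-1})$, with
\begin{equation}\label{a}
a_l^\pm=z_l(1\mp\mu_l)P_l^\mp-(1\pm\mu_l)P_l^\pm .
\end{equation}
At $\mu_l=\sigma=\pm1$, both $a_l^+$ and $a_l^-$ equal $2P_l^\sigma$ times a known phase.
By Eq.~\eqref{chi}, the sum over polarizations produces the factors
\begin{equation}\label{Gamma}
\Gamma_{lj}=4\sum_A\chi_{l;A}\chi_{j;A}=\cos2(\psi_l-\psi_j)
=\frac{2(\hat n_l\cdot\hat n_j-\mu_l\mu_j)^2}{(1-\mu_l^2)(1-\mu_j^2)}-1 .
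\end{equation}
We use $(\mu_1,\mu_2)$ as linear coordinates for $(k_x,k_y)$, so that $\mu_3=-(L_1\mu_1+L_2\mu_2)/L_3$.
Then $4\mathcal R$ is a sum of the exponentials $e_ie_j^*$ with rational coefficients.
The coefficient of $e_1e_2^*$ is
\begin{equation}\label{c12}
c_{12}=a_3^+a_3^{-*}+\Gamma_{31}\,a_3^+a_1^{+*}+\Gamma_{23}\,a_2^-a_3^{-*}+\Gamma_{21}\,a_2^-a_1^{+*}.
\end{equation}

The vector $0$ and the six vectors $\vec r_i-\vec r_j$, $i\neq j$, are distinct.
The corresponding exponentials are linearly independent over the rational functions on any open set.
Indeed, after clearing denominators, a linear relation extends analytically to the whole plane, and the Fourier transforms of its terms are supported at distinct points.
Hence $\mathcal R$ on a patch determines the rational function $c_{12}$, including its values outside the physical disc $k_x^2+k_y^2\le1$.

We multiply Eq.~\eqref{c12} by $(1-\mu_1^2)(1-\mu_2^2)$ and set $(\mu_1,\mu_2)=(\tau,\sigma)$, with $\tau,\sigma=\pm1$.
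The strict triangle inequality ensures that $\mu_3\ne\pm1$ at these points.
Only the last term survives, and it equals
\begin{equation}
8(\hat n_1\cdot\hat n_2-\sigma\tau)^2\,P_2^\sigma P_1^{\tau*}
\end{equation}
times a known phase.
The prefactor is nonzero because the arms are not parallel.
By cyclic permutation, $\mathcal R$ determines every product $P_l^\sigma P_j^{\tau*}$ with $l\neq j$.
The last three terms of Eq.~\eqref{c12} are then known, and therefore so is the first.
Its modulus at $\mu_3=\sigma$ is $4|P_3^\sigma|^2$.
Thus all six moduli $|P_l^\sigma|$ are determined too.

Suppose that at least two arms carry a nonzero coefficient.
Once the phase of one nonzero coefficient is chosen, the products fix the four coefficients on the other two arms.
One of these is nonzero, and it fixes the sixth.
If only arm $l$ is used, Eq.~\eqref{q} forces $P_l^+=z_lP_l^-$, and again only one phase is free.

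\result{3}{For any triangle and any $\Omega>0$, the power pattern on an open patch of sky determines the six coefficients $P_l^\pm(\Omega)$ up to a common phase.
Hence two combinations that do not vanish at $\Omega$ have proportional power patterns there if and only if their coefficients are proportional.}

Combinations that differ by a filter obviously share a pattern, and Ref.~\cite{HM2022} identifies many such pairs.
Result~3 shows that there is no other degeneracy, even at a single frequency.
When all $\sin u_l\neq0$, the categories are labeled by the complex ratios $(q_1:q_2:q_3)$.
For example, the Michelson combination and the Sagnac combination $\alpha$ both belong to the first category of Ref.~\cite{Wang2025}.
The former uses two arms and the latter three, so their patterns differ at every frequency where neither combination vanishes.

\section{The blind directions of the optimal channel}\label{sec6}

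We call a polarization state $(h_+,h_\times)\in\mathbb C^2\setminus\{0\}$ \emph{blind}, at a given frequency and direction, if $h_+F_++h_\times F_\times=0$ for every solution of Eq.~\eqref{q}.
Its signal then has the form~\eqref{laser} of laser noise, and the optimal signal-to-noise ratio is zero for any model of the secondary noise.
A blind state exists precisely when the response matrix has rank less than two.
Until Sec.~\ref{sec6.4}, we assume $\theta\ne\pi/2$, so that all $|\mu_l|<1$.

\subsection{Necessary conditions}\label{sec6.1}

Seen from the source, the constellation is a nondegenerate triangle with sides $\Lambda_l=L_l\sqrt{1-\mu_l^2}$.
Let $\gamma_l$ be its angle opposite side $l$, and let $s_l=\sin2\gamma_l$.
At least two of the $s_l$ are positive, and $\sum_ls_l=4\prod_l\sin\gamma_l>0$.

We write $\chi_l=h_+\chi_{l;+}+h_\times\chi_{l;\times}$.
By Eq.~\eqref{chi}, the $2\times2$ minors of the map $(h_+,h_\times)\mapsto(\chi_1,\chi_2,\chi_3)$ are $\frac14\sin2(\psi_{l-1}-\psi_{l+1})=\pm\frac14s_l$, with a common sign.
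The map is therefore injective, and its image is the plane
\begin{equation}\label{tensor}
\sum_ls_l\chi_l=0 .
\end{equation}
When all $\sin u_l\neq0$, Eq.~\eqref{F} shows that a state is blind if and only if
\begin{equation}\label{blind}
\chi_3G_3=\chi_2G_2^*,\qquad \chi_1G_1=\chi_3G_3^*,\qquad \chi_2G_2=\chi_1G_1^* .
\end{equation}

Assume that no $G_l$ vanishes, which we verify in each case below.
For a blind state, no $\chi_l$ can vanish, since otherwise all three would.
Multiplying the three equations shows that $G_1G_2G_3$ is real, and adding them gives
\begin{equation}\label{sum}
\sum_l\chi_l\Ima G_l=0 .
\end{equation}
Suppose first that the real and imaginary parts of the vector $(\chi_l)$ are linearly independent.
Then Eqs.~\eqref{tensor} and~\eqref{sum} force $(\Ima G_l)$ to be a multiple of $(s_l)$.
Otherwise, the ratios of the $\chi_l$ are real.
Eq.~\eqref{blind} then makes each $G_{l-1}G_{l+1}$ real, and hence each $G_l$ real.
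In both cases,
\begin{equation}\label{nec}
G_1G_2G_3\in\mathbb R,\qquad \Ima G_l=\lambda s_l\quad(l=1,2,3)
\end{equation}
for some real $\lambda$.

Normal incidence can be dealt with at once.
There all $G_l=1$, so Eq.~\eqref{blind} makes the $\chi_l$ equal, and Eq.~\eqref{tensor} makes them zero.
No state is blind at normal incidence when all $\sin u_l\neq0$.

\subsection{Unequal arms at frequencies below $c/(2L_{\max})$}\label{sec6.2}

Let the constellation be non-obtuse and let $0<u_l<\pi$ for all $l$.
By Eq.~\eqref{G1}, $\Ima G_l$ has the sign of $-\mu_l$, and $G_l=1$ when $\mu_l=0$.
In particular, $G_l\neq0$.
If $\lambda=0$, all $\mu_l$ vanish, which is the excluded case of normal incidence.

If $\lambda\neq0$, we label the arms so that $\gamma_2$ and $\gamma_3$ are acute, and we set $d_l=L_l\mu_l$.
By Eq.~\eqref{nec}, $d_2d_3>0$.
By Eq.~\eqref{arms}, $d_1=-d_2-d_3$ has the opposite sign, so $s_1<0$ and $\gamma_1$ is obtuse.
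However, $\Lambda_l^2=L_l^2-d_l^2$ gives
\begin{equation}
\Lambda_1^2-\Lambda_2^2-\Lambda_3^2=\left(L_1^2-L_2^2-L_3^2\right)-2d_2d_3<0 ,
\end{equation}
so $\gamma_1$ is acute.
This contradiction shows that there is no blind state.

\subsection{Equal arms at frequencies from $c/(2L)$ to $c/L$}\label{sec6.3}

For equal arms, $\sum_l\mu_l=0$.
We will meet the directions for which one $\mu_l$ vanishes, namely those with $\phi$ a multiple of $\pi/3$.
If $\mu_3=0$, then $|\mu_1|=|\mu_2|=m=\frac{\sqrt3}{2}\sin\theta$.
The projected triangle is isosceles, with
\begin{equation}\label{iso}
\cos\gamma_3=\frac{1-2m^2}{2(1-m^2)},\qquad s_1=s_2=\sin\gamma_3 .
\end{equation}
Moreover, $\chi_{1;+}=\chi_{2;+}$ and $\chi_{1;\times}=-\chi_{2;\times}\neq0$, so the condition $\chi_1=\chi_2$ selects the plus mode.

\paragraph{The frequency $u=\pi$.}
Here the solutions of Eq.~\eqref{q} are spanned by the three differences $y_l^+-y_l^-$, or equivalently by the three Sagnac combinations.
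By Eq.~\eqref{ydiff}, a state is blind if and only if
\begin{equation}\label{upi}
\chi_l\,\mu_l\cos(\pi\mu_l/2)=0\qquad(l=1,2,3).
\end{equation}
At normal incidence every state is blind.
This is the familiar round-trip null of an interferometer arm~\cite{Schilling1997}.
If no $\mu_l$ vanishes, no state is blind.
In the remaining case exactly one vanishes, say $\mu_3$, and we need $\chi_1=\chi_2=0\ne\chi_3$.
By Eq.~\eqref{tensor}, this is possible exactly when $\gamma_3=\pi/2$.
Eq.~\eqref{iso} then gives $m^2=1/2$, or $\sin^2\theta=2/3$.

\paragraph{The range $\pi<u<2\pi$.}
Let $m_0=2\pi/u-1$, which lies in $(0,1)$.
For $0<m<1$, Eq.~\eqref{G2} can be written as
\begin{equation}\label{Gpos}
G(u,m)=(1-m)+\frac{2m\sin[u(1-m)/2]}{|\sin u|}\,e^{iu(m_0-m)/2}.
\end{equation}
Both coefficients are positive, and $|u(m_0-m)/2|<\pi$.
Therefore $G\neq0$, and
\begin{equation}\label{arg}
\arg G(u,m)=t\,\frac{u(m_0-m)}{2}\qquad\text{for some }t\in(0,1).
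\end{equation}
We also have $G(u,0)=1$, $G(u,m_0)=1+m_0$ and $G(u,-m)=G(u,m)^*$.

The conditions~\eqref{nec} are unchanged by permuting the arms, or by reversing the signs of $\lambda$ and all $\mu_l$.
We may thus take
\begin{equation}
(\mu_1,\mu_2,\mu_3)=(-m_1,m_2,m_3),\qquad m_1=m_2+m_3,\qquad m_2\ge m_3\ge0 .
\end{equation}
Then $\Lambda_1\le\Lambda_2\le\Lambda_3$, so $\gamma_1$ and $\gamma_2$ are acute.

Suppose that $\lambda\neq0$.
Then $\Ima G_1$ and $\Ima G_2$ are nonzero and have the same sign.
By Eq.~\eqref{arg}, their signs are those of $m_1-m_0$ and $m_0-m_2$.
Since $m_1\ge m_2$, this requires $m_3\le m_2<m_0<m_1$.
Adding the three phases, we find
\begin{equation}
0<\sum_l\arg G_l<\frac u2\left[(m_1-m_0)+(m_0-m_2)+(m_0-m_3)\right]=\frac{um_0}{2}<\frac\pi2 .
\end{equation}
So $G_1G_2G_3$ is not real, contrary to Eq.~\eqref{nec}.

Therefore $\lambda=0$, and each $m_l$ equals $0$ or $m_0$.
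Apart from normal incidence, the only possibility is $m_1=m_2=m_0$ and $m_3=0$.
Eq.~\eqref{blind} now reads $\chi_3=(1+m_0)\chi_1=(1+m_0)\chi_2$.
By Eqs.~\eqref{tensor} and~\eqref{iso}, such a vector comes from a polarization state if and only if
\begin{equation}\label{quad}
1+(1+m_0)\cos\gamma_3=\frac{3-2m_0-2m_0^2}{2(1-m_0)}=0 .
\end{equation}
The only positive root is $m_0=(\sqrt7-1)/2$, which is less than $\sqrt3/2$ and so is physical.
It corresponds to
\begin{equation}\label{star}
u_*=\frac{4\pi}{1+\sqrt7},\qquad \sin\theta_*=\frac{\sqrt7-1}{\sqrt3}.
\end{equation}

This solution can be checked directly from Eq.~\eqref{oneway}.
For the plus mode, $\chi_{3;+}=-\frac12$, and for $l=1,2$ one has $(1+m_0)\chi_{l;+}=(1-2m_0^2)/[4(1-m_0)]=-\frac12$.
Thus four of the six links have the prefactor $-\frac12$.
On the other two, the factor $ze_{l\mp1}-e_{l\pm1}$ vanishes because $u_*(1+m_0)=2\pi$.
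All six signals therefore coincide with the laser noise~\eqref{laser} for $p_i=-e_i/2$.

\subsection{Sources in the detector plane and the complete list}\label{sec6.4}

At $\theta=\pi/2$, the cross mode is blind because all $\xi_{l;\times}$ vanish.
For the plus mode, all $\chi_{l;+}=-\frac12$, so Eq.~\eqref{blind} would require the $G_l$ to be real and equal.
In the ranges treated above, $G$ is real only at $|\mu|=0$, at $|\mu|=1$, and, for $u>\pi$, at $|\mu|=m_0$.
Its values there are $1$, $0$ and $1+m_0$.
Hence all $|\mu_l|$ would equal the same one of these three numbers.
The first two options would make the arms parallel, and the third contradicts $\sum_l\mu_l=0$.
At $u=\pi$, Eq.~\eqref{upi} would require every $\mu_l\in\{0,\pm1\}$, which contradicts $\sum_l\mu_l^2=3/2$.
So the plus mode is not blind in any of these cases.

\result{4}{For a non-obtuse triangle and $0<f<c/(2L_{\max})$, the only blind state is the cross mode of a source in the detector plane.
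For equal arms and $0<f<c/L$, the additional blind states are exactly those in Tab.~\ref{tab2}.}

\begin{table}[t]
\centering
\caption{All blind configurations off the detector plane for equal arms and $0<f<c/L$. Here $n=0,\dots,5$, and the LISA values use $L=2.5\times10^9$~m.}\label{tab2}
\renewcommand\arraystretch{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
$fL/c$&$f$ for LISA&$\sin\theta$&$\phi$&Blind state\\
\hline
$1/2$&$60.0$ mHz&$0$&any&all\\
$1/2$&$60.0$ mHz&$\sqrt{2/3}$&$n\pi/3$&plus\\
$(\sqrt7-1)/3$&$65.8$ mHz&$(\sqrt7-1)/\sqrt3$&$n\pi/3$&plus\\
\hline
\end{tabular}
\end{table}

The first two rows show that the bound $c/(2L_{\max})$ cannot be raised for the class of non-obtuse triangles.
Below this bound, the rank statement of Ref.~\cite{Nayak2003} holds, and the zero-signal solution~\cite{TL2004} is unique up to a factor for every direction off the plane.
Both properties fail at the entries of Tab.~\ref{tab2}.
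The last row consists of twelve directions, with $\theta\simeq71.8^\circ$ or $108.2^\circ$.
Appendix~\ref{appA} shows that they do not depend on exact symmetry.
Every triangle sufficiently close to equilateral has a blind state near each of them.

\section{Concluding remarks}\label{sec7}

In this work, we classified the angular responses of TDI combinations with no restriction on the number of links or on the shape of the triangle.
At the low-frequency limit, the categories form a real projective plane.
It consists of a line of rotated Michelson patterns, one Sagnac point, and mixed patterns everywhere else.
For equal arms, geometric TDI reaches exactly its rational points.
At nonzero frequency, the power pattern identifies the combination up to a factor.
We also found when tailoring a combination to a known source must fail because the wave imitates laser noise.

These results concern tensor waves and a frozen constellation with reciprocal light times.
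The blind directions are instantaneous, and orbital motion generally carries a long-lived source away from them.
We have not listed them for $f\ge c/L$, and Appendix~\ref{appA} does not quantify how large an arm mismatch they tolerate.
The smallest number of links in a second-generation combination of mixed type also remains to be determined.

\appendix

\section{Persistence of the blind directions for unequal arms}\label{appA}

In this appendix, we apply the implicit function theorem at the point~\eqref{star}.
Let $R_l=\Rea G_l$, and consider the four real equations
\begin{equation}\label{system}
\begin{aligned}
&\Ima G_l=\lambda s_l\qquad(l=1,2,3),\\
&E\equiv s_1R_2R_3+s_2R_3R_1+s_3R_1R_2-\lambda^2s_1s_2s_3=0 .
\end{aligned}
\end{equation}
The unknowns are $(\Omega,\theta,\phi,\lambda)$.
Near the point~\eqref{star}, the equations depend smoothly on the unknowns and on the armlengths, and all $G_l\neq0$.

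Every nearby solution gives a blind state.
If $\lambda=0$, the vector $\chi_l=1/R_l$ satisfies Eqs.~\eqref{blind} and~\eqref{tensor}.
If $\lambda\neq0$, we have $\Ima(G_1G_2G_3)=\lambda E=0$, so the determinant of the linear system~\eqref{blind} vanishes.
A nonzero solution of that system obeys Eq.~\eqref{sum}, which is $\lambda$ times Eq.~\eqref{tensor}.

It remains to show that the Jacobian is nonsingular for equal arms.
We use local coordinates $(v,\epsilon,m,\lambda)$, defined by
\begin{equation}
v=\frac{u(1+m)}{2},\qquad \mu_1=-m-\frac\epsilon2,\qquad \mu_2=m-\frac\epsilon2,\qquad \mu_3=\epsilon .
\end{equation}
The point~\eqref{star} has $v=\pi$, $\epsilon=\lambda=0$ and $m=(\sqrt7-1)/2$.
There, $s_2=s_1$ and $s_3=-2s_1/(1+m)$ by Eqs.~\eqref{iso} and~\eqref{quad}.
Using Eq.~\eqref{G2}, the first three equations linearize to
\begin{equation}
\pm2m\,\delta v+\frac{mu}{2}\,\delta\epsilon=s_1\,\delta\lambda,\qquad
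-\tan\frac u2\,\delta\epsilon=-\frac{2s_1}{1+m}\,\delta\lambda .
\end{equation}
They imply $\delta v=0$ and $[\tan(u/2)-mu/(1+m)]\,\delta\epsilon=0$.
Since $\tan(u_*/2)<0$, we obtain $\delta\epsilon=\delta\lambda=0$.
Along the remaining direction, where $v=\pi$ and $\epsilon=\lambda=0$, we have $R_1=R_2=1+m$ and $R_3=1$, so that
\begin{equation}
E=\frac{(1+m)\sin\gamma_3}{1-m}\left(3-2m-2m^2\right).
\end{equation}
This has a simple zero, and hence $\delta m=0$.
The Jacobian is therefore nonsingular, and Eq.~\eqref{system} has a nearby solution for all armlengths sufficiently close to equal.
The other eleven directions follow by symmetry.

\end{document}
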